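\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\Iso}{\mathbb{I}}
\newcommand{\CM}{\mathcal{C}_{\M}}
\newcommand{\Cn}{\mathcal{C}_{n,\eps}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\GTV}{\mathrm{GTV}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Bal}{\mathrm{Bal}}
\newcommand{\Def}{\mathrm{Def}}
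\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Lone}{\mathrm{L}^1}

\title[A short proof of convergence rates for Cheeger cuts]{From graph cuts to perimeters in one chart: A short proof of convergence rates for Cheeger cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garc\'ia Trillos, Murray and Thorpe proved convergence rates for the Cheeger constant and the Cheeger cuts of an $\eps$-graph sampled from a closed $m$-dimensional manifold. We give a short proof of both theorems. The comparison between non-local and local total variation is reduced to an elementary inequality in a Euclidean ball, with errors proportional to the energy. The only probabilistic tool is Bernstein's inequality. As in the original work, the theorem on cuts takes the Riemannian quantitative isoperimetric inequality as an input. The shorter argument also gives better rates: the error $\eps^{1/3}$ for the constants becomes $\eps^{2/3}$, and the exponent $\frac{m-1}{4m}$ for the cuts becomes $\frac12$.
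\end{abstract}

\maketitle

\noindent\textbf{\textit{Keywords and phrases.}} Cheeger cuts, random geometric graphs, non-local total variation, convergence rates, isoperimetric stability

\noindent\textbf{\textit{Mathematics Subject Classification.}} 49Q20, 49J45, 60D05, 62G20

\section{Introduction}

This paper concerns the large sample behavior of a basic method for splitting a data set $\M_n=\{x_1,\dots,x_n\}$ into two clusters. Given weights $w_{ij}$ that record which points are neighbors, the method looks for a set $A\subseteq\M_n$ that minimizes
\[
\frac{\Cut(A)}{\min\{\#A,\ n-\#A\}},\qquad\text{where}\quad \Cut(A):=\sum_{x_i\in A,\ x_j\notin A}w_{ij}.
\]
Suppose that the data are sampled from a manifold $\M$, and that neighbors are points within distance $\eps$. Then the rescaled cut resembles a perimeter, and one expects the minimum and the minimizers to approach those of Cheeger's isoperimetric problem on $\M$.

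Arias-Castro, Pelletier and Pudlo \cite{APP} confirmed this for a minimization restricted to regular sets. For the unrestricted problem in Euclidean domains, consistency was proved in \cite{GSBLB} using the $\Gamma$-convergence theory of \cite{GS}, and M\"uller and Penrose \cite{MP} reached the optimal range of $\eps$ in the plane. Related limit theorems on manifolds appear in the recent papers \cite{BBN,Zhang}. Rates for the unrestricted problem are due to Garc\'ia Trillos, Murray and Thorpe \cite{GMT}, who treat the minimum in their Theorem 2.2 and the minimizers in their Theorem 2.15. We know of no other proof of these two theorems.
\vspace{\baselineskip}

Our purpose is to prove them more simply. We keep the plan of \cite{GMT}: extend a discrete set to $\M$, mollify it, take a level set, and apply isoperimetric stability. The technical steps of that plan are replaced as follows.

\emph{Mollification.} The main difficulty is to bound the total variation of a mollified function by the non-local energy of the original one, with the sharp constant. In \cite{GMT} this rests on showing that mollification almost decreases the non-local energy. That step compares convolutions centered at different points, which calls for parallel transport, parallelogramoid estimates and a Jacobian computation on a bundle of pairs of tangent vectors. We never estimate the non-local energy of the mollified function. We bound its gradient at a single point, by moving a difference quotient onto the kernel, and so one chart suffices.

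\emph{Passing to sets.} Our errors are proportional to the energy, whereas those in \cite{GMT} involve the supremum norm. Small sets therefore need no separate compactness argument. A single averaging over levels gives one inequality, \eqref{eq:master}, which drives both theorems.

\emph{Concentration.} The upper bound in \cite{GMT} follows \cite{GSB} in using Hoeffding's decomposition and the $U$-statistic inequalities of \cite{GLZ}. But once the points on one side of a cut are revealed, the cut is a sum of independent variables, and Bernstein's inequality is enough.

\emph{Adjusting the volume.} In \cite{GMT} volumes are corrected by adding a ball, whose center is found with Egorov's theorem and a maximal inequality. We flow along one vector field instead. Comparing the times $t$ and $-t$ gives the exponent $\frac12$ anticipated in \cite[Remark 4.8]{GMT}.

\subsection{Outline}
Section \ref{sec:setup} fixes notation, lists the results that we quote, states the two theorems and attributes the ingredients. Section \ref{sec:nonlocal} compares non-local and local total variation. The theorems are proved in Section \ref{sec:proofs}.

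\section{Problem Setup and Main Results}\label{sec:setup}

\begin{assumption}\label{ass:M}
$\M\subset\R^d$ is a smooth, compact, connected submanifold of dimension $m$ without boundary. Its volume measure $\nu$ has total mass one. The length scale satisfies $0<\eps\le\eps_0$, where $\eps_0<1$ is small depending on $\M$.
\end{assumption}

This assumption is in force throughout. The constants $c,C>0$ depend only on $\M$ and may change from line to line. Integrals over $\M$ are taken with respect to $\nu$. We write $d_\M$ for the geodesic distance, $B_\M(x,s)$ for geodesic balls, and $B_s$ for the ball of radius $s$ about the origin of $\R^m\cong\T_x\M$.

We use the following standard geometry \cite{doCarmo}. There is $r_0\in(0,1)$ such that, for $x\in\M$ and $s\le r_0$, the map $\exp_x:B_s\to B_\M(x,s)$ is a diffeomorphism whose Lipschitz constant and Jacobian $J_x$ satisfy
\begin{equation}\label{eq:normal}
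\mathrm{Lip}(\exp_x|_{B_s})\le 1+Cs^2,\qquad \sup_{B_s}|J_x-1|\le Cs^2\le\tfrac12 .
\end{equation}
In particular $cs^m\le\nu(B_\M(x,s))\le Cs^m$. If $d_\M(x,y)<r_0$, then $\nabla_x d_\M(x,y)^2=-2\exp_x^{-1}(y)$. The geodesic flow on $\T\M$ preserves $|v|$ and the measure $\mathrm{d}v\dd x$ (Liouville's theorem). Finally, for all $x,y\in\M$ (see, e.g., \cite[Proposition 2]{GGHS}),
\begin{equation}\label{eq:chord}
|x-y|\le d_\M(x,y)\le|x-y|+C|x-y|^3 .
\end{equation}

\subsection{Discrete Set-Up}
Let $n\ge2$ and let $x_1,\dots,x_n$ be independent samples from $\nu$, with empirical measure $\nu_n$. They are almost surely distinct. Put $\eta:=\one_{[0,1]}$, $w(x,y):=\eta(|x-y|/\eps)$ and $w_{ij}:=w(x_i,x_j)$. For $E_n\subseteq\M_n$ let
\[
\GTV_{n,\eps}(\one_{E_n}):=\frac{2\,\Cut(E_n)}{n^2\eps^{m+1}},\qquad \Bal_n(E_n):=\min\{\nu_n(E_n),1-\nu_n(E_n)\}.
\]
The graph Cheeger constant is
\[
\Cn:=\min_{\emptyset\ne E_n\subsetneq\M_n}\frac{\GTV_{n,\eps}(\one_{E_n})}{\Bal_n(E_n)},
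\]
and a minimizer is called a \emph{Cheeger cut}.

We need Bernstein's inequality \cite[Chapter 2]{BLM} in the following form. If $S$ is a sum of independent variables with values in $[0,b]$, and $\mathbb{E}S\le\beta$, then $\mathrm{Var}\,S\le b\beta$, and so
\begin{equation}\label{eq:bernstein}
\mathbb{P}\big(|S-\mathbb{E}S|>t\beta\big)\le2\exp\Big(-\frac{t^2\beta}{3b}\Big),\qquad 0<t\le1 .
\end{equation}

\subsection{Continuum Framework}
For $f\in\Lone(\M)$, the total variation $\TV(f)$ is the supremum of $\int f\,\mathrm{div}X$ over smooth vector fields with $|X|\le1$. For a Borel set $A\subseteq\M$ put $\Per(A):=\TV(\one_A)$ and $\Bal(A):=\min\{\nu(A),1-\nu(A)\}$. The Cheeger constant of $\M$ is
\begin{equation}\label{eq:CM}
\CM:=\inf_{\Bal(A)>0}\frac{\Per(A)}{\Bal(A)},
\end{equation}
and a minimizer is called a \emph{Cheeger set}. We measure the failure of $A$ to be a Cheeger set by
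\[
\Def(A):=\Per(A)-\CM\Bal(A)\ge0,\qquad \dist(A):=\inf\{\nu(A\Delta E): E\text{ is a Cheeger set}\}.
\]

We recall some basic facts about $\BV$ functions \cite{Maggi,MPPP}. For smooth $f$ one has $\TV(f)=\int|\nabla f|=\int_\R\Per(\{f>t\})\dd t$. Every $f\in\BV(\M)$ is an $\Lone$ limit of smooth functions $f_k$ with $\TV(f_k)\to\TV(f)$. Families of sets of bounded perimeter are precompact in $\Lone$, and $\Per$ is lower semicontinuous. The isoperimetric inequality $\Per(A)\ge c\,\Bal(A)^{(m-1)/m}$ shows that $\CM>0$, and that $\Bal$ stays away from zero along minimizing sequences. Hence \emph{every minimizing sequence for \eqref{eq:CM} has a subsequence converging in $\Lone$ to a Cheeger set}.

\subsection{Main Results}
Both theorems involve parameters $\delta$ and $\theta$ such that
\begin{equation}\label{eq:param}
0<\delta\le\frac\eps4,\qquad 0<\theta\le\frac12,\qquad c'\,\frac{\log n}{n}\le\theta^2\delta^m ,
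\end{equation}
where $c'$ is a large constant depending on $\M$. We set
\[
\kappa:=\eps^{2/3}+\frac\delta\eps+\theta,\qquad \sigma_\eta:=\int_{B_1}|z_1|\dd z .
\]

\subsubsection{Rates for Cheeger Constants}

\begin{theorem}[Cheeger constants]\label{thm:constants}
Under Assumption \ref{ass:M} there are $c,c',C>0$ with the following property. If \eqref{eq:param} holds and $0<\zeta\le\frac12$, then with probability at least $1-n\exp(-cn\theta^2\delta^m)-6\exp(-cn\eps\zeta^2)$:
\begin{enumerate}
\item Upper bound: $\ \Cn\le\sigma_\eta\CM+C(\eps^2+\zeta)$.
\item Lower bound: $\ \sigma_\eta\CM\le\Cn+C\kappa$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 2.2]{GMT}. There the error in the lower bound is $\eps^{1/3}+\delta/\eps+\theta+\zeta\ge\kappa$, and our $\eps\zeta^2$ is replaced by $\zeta\min\{\eps^{(m+1)/2},\eps\zeta\}\le\eps\zeta^2$.
\end{remark}

\subsubsection{Rates for Cheeger Cuts: Isoperimetric Stability}
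Let $\Iso(\vartheta):=\min\{\Per(A):\nu(A)=\vartheta\}$, and call the minimizers \emph{isoperimetric regions}. The asymmetry $\alpha(A)$ is the infimum of $\nu(A\Delta E)$ over isoperimetric regions $E$ of volume $\nu(A)$. The function
\[
g(\vartheta):=\frac{\Iso(\vartheta)}{\min\{\vartheta,1-\vartheta\}},\qquad 0<\vartheta<1,
\]
has minimum $\CM$. The Cheeger sets are exactly the isoperimetric regions whose volume minimizes $g$.

If an isoperimetric region $E$ has smooth boundary, the second variation of the volume-constrained perimeter is a quadratic form on mean-zero functions on $\partial E$. One calls $E$ \emph{strict} if this form is coercive in $\mathrm{W}^{1,2}(\partial E)$. One calls $E$ \emph{integrable} if each null direction is the initial velocity of a one-parameter family of volume-constrained critical points. Like \cite{GMT}, we import the following theorem of Chodosh, Engelstein and Spolaor. (It is stated for $m\ge2$, and is trivial for $m=1$.)

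\begin{proposition}[{\cite[Lemmas 1.6 and 3.4, Section 3.3]{CES}}]\label{prop:CES}
Let $E$ be an isoperimetric region with smooth boundary. Suppose that $E$ is strict, or that $E$ is integrable and the metric is analytic. Then there are $c_E,\rho_E>0$ such that
\begin{equation}\label{eq:CES}
\Per(A)-\Per(E)\ge c_E\,\alpha(A)^2\qquad\text{whenever }\nu(A)=\nu(E)\text{ and }\nu(A\Delta E)<\rho_E .
\end{equation}
\end{proposition}

\subsubsection{Rates for Cheeger Cuts: Results}

\begin{assumption}\label{ass:stab}\leavevmode
\begin{enumerate}
\item For each minimizer $\vartheta$ of $g$ there is $c_\vartheta>0$ such that $g(\vartheta')\ge g(\vartheta)+c_\vartheta(\vartheta'-\vartheta)^2$ for all $\vartheta'$ near $\vartheta$.
\item Each Cheeger set $E$ satisfies the hypotheses of Proposition \ref{prop:CES} or, more generally, its conclusion \eqref{eq:CES}.
\end{enumerate}
\end{assumption}

\begin{theorem}[Cheeger cuts]\label{thm:cuts}
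Under Assumptions \ref{ass:M} and \ref{ass:stab} there are $c,c',C>0$ with the following property. If \eqref{eq:param} holds, then with probability at least $1-n\exp(-cn\theta^2\delta^m)$ there is a map $T_n:\M\to\M_n$ such that every Cheeger cut $E_n^*$ admits a Cheeger set $E^*$ with
\[
\|\one_{E_n^*}\circ T_n-\one_{E^*}\|_{\Lone(\M)}\le C\kappa^{1/2},\qquad \|T_n-\mathrm{Id}\|_{\mathrm{L}^\infty(\M)}\le\delta .
\]
\end{theorem}

\begin{remark}
The bound in \cite[Theorem 2.15]{GMT} is $C(\eps^{1/6}+\delta/\eps+\theta+\zeta)^{\frac{m-1}{4m}}$, which is weaker and is asserted with smaller probability. Part (1) of Assumption \ref{ass:stab} is the same as there. For part (2), \cite{GMT} assumes that Cheeger sets are smooth and either strict or integrable, and uses this only to quote \eqref{eq:CES} from \cite{CES}. Theorem \ref{thm:cuts} therefore yields their theorem through the same citation.

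One point about that citation should be noted. The integrable case is quoted in \cite[Proposition 2.11]{GMT} for smooth metrics, while the arXiv version of \cite{CES} states it for analytic ones. We do not verify this extension. Part (2) is phrased so that our theorem applies whenever the inequality quoted in \cite{GMT} does.
\end{remark}

\begin{remark}
Take $\theta=\zeta=(L\log(n)/n)^{2/(5m+4)}$ with $L$ large, $\eps=\theta^{3/2}$ and $\delta=\theta^{5/2}$. Up to logarithms, the constants then converge at rate $n^{-2/(5m+4)}$ and the cuts at rate $n^{-1/(5m+4)}$. The corresponding exponents in \cite{GMT} are $\frac1{4m+2}$ and $\frac{m-1}{16m(2m+1)}$. We do not claim that ours are optimal.
\end{remark}

\subsection{Discussion of Literature for the Ingredients}
Besides the overall plan, we take from \cite{GMT} the smoothing operator $\Lambda_a$ and the idea of using it at a scale $a\gg\eps$. The operator is modeled on the work of Burago, Ivanov and Kurylev \cite{BIK}. Two short lemmas are known, and we prove them only for completeness. Lemma \ref{lem:bias} and its proof are those of \cite[Proposition 3.1]{GMT}, after \cite{BIK}. Lemma \ref{lem:transport} is the cell construction of \cite{MP,CG}.

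The other steps adapt classical devices. Moving difference quotients onto a test function and subdividing increments are familiar from the theory of non-local functionals \cite{BBM,Ponce}, and \eqref{eq:poincare} is a standard non-local Poincar\'e inequality. Conditioning on one of two samples is the usual treatment of decoupled $U$-statistics \cite{dlPG}. Correcting volumes by a flow goes back to Almgren; see \cite[Chapter 17]{Maggi}. The comparison of the times $\pm t$ is a form of Glaeser's observation that a non-negative function with bounded second derivative has small slope where it is small \cite{Glaeser}.

\section{Estimates for the Non-Local Total Variation}\label{sec:nonlocal}

For $f\in\Lone(\M)$ and $h>0$, define the non-local energy and its density by
\[
\TV_h(f):=\int_\M D_hf(y)\dd y,\qquad D_hf(y):=\frac1{h^{m+1}}\int_{d_\M(y,y')\le h}|f(y')-f(y)|\dd y' .
\]
We begin with the easy comparison.

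\begin{lemma}\label{lem:bias}
If $f\in\BV(\M)$ and $0<h<r_0$, then $\TV_h(f)\le(1+Ch^2)\,\sigma_\eta\TV(f)$.
\end{lemma}

\begin{proof}
Since $\TV_h$ is continuous on $\Lone(\M)$, we may assume that $f$ is smooth. If $\Gamma_t$ denotes the geodesic flow, then $|f(\exp_xv)-f(x)|\le\int_0^1|\mathrm{d}f(\Gamma_t(x,v))|\dd t$. Integrate over $x\in\M$ and $|v|\le h$. By \eqref{eq:normal} and Liouville's theorem,
\[
h^{m+1}\TV_h(f)\le(1+Ch^2)\int_\M\int_{B_h}|\nabla f(x)\cdot v|\dd v\dd x=(1+Ch^2)\,h^{m+1}\sigma_\eta\TV(f).\qedhere
\]
\end{proof}

The reverse comparison requires smoothing. Fix a smooth $\phi:\R\to[0,\infty)$ that vanishes on $[\frac12,\infty)$, normalized so that $\psi_a(v):=a^{-m}\phi(|v|^2/a^2)$ has integral one over $\R^m$. The following Euclidean lemma is the core of the argument.

\begin{lemma}\label{lem:flat}
Let $0<r\le a$, $B:=B_{2a}$ and $F\in\Lone(B)$. For $v\in B$ put
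\[
DF(v):=\frac1{r^{m+1}}\int_{v'\in B,\ |v'-v|\le r}|F(v')-F(v)|\dd v' .
\]
Then
\begin{align}
\int_B\int_B|F(v)-F(v')|\dd v\dd v'&\le(5a)^{m+1}\int_BDF,\label{eq:poincare}\\
\sigma_\eta\Big|\int_BF\,\nabla\psi_a\Big|&\le\int_B\psi_a\,DF+C\,\frac{r^2}{a^2}\cdot\frac1{a^m}\int_BDF.\label{eq:flat}
\end{align}
\end{lemma}

\begin{proof}
Let $N:=\lceil4a/r\rceil\le5a/r$ and $v_k:=v+\frac kN(v'-v)$, so that
\[
|F(v)-F(v')|\le\sum_{k=0}^{N-1}|F(v_k)-F(v_{k+1})|.
\]
The linear map $(v,v')\mapsto(v_k,v_{k+1})$ has determinant $N^{-m}$. It sends $B\times B$ to pairs of points of $B$ at distance at most $r$. So each of the $N$ terms has integral at most $N^mr^{m+1}\int_BDF$, which proves \eqref{eq:poincare}.

Adding a constant to $F$ does not affect \eqref{eq:flat}, so assume $\int_BF=0$. Then \eqref{eq:poincare} gives $\int_B|F|\le Ca\int_BDF$. Let $G:=\int_BF\,\nabla\psi_a$. For $|z|\le r$, Taylor's formula gives
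\[
\big|\psi_a(v+z)-\psi_a(v-z)-2z\cdot\nabla\psi_a(v)\big|\le Cr^3a^{-m-3},
\]
and all three terms on the left vanish for $v\notin B$. Integrating against $F$ and translating,
\[
2|z\cdot G|\le\int_{B_a}\psi_a(v)\,|F(v-z)-F(v+z)|\dd v+Cr^3a^{-m-2}\int_BDF .
\]
Bound the difference by $|F(v-z)-F(v)|+|F(v+z)-F(v)|$ and integrate over $z\in B_r$. The left side becomes $2r^{m+1}\sigma_\eta|G|$, and the first term on the right becomes $2r^{m+1}\int\psi_a\,DF$. Dividing by $2r^{m+1}$ gives \eqref{eq:flat}.
\end{proof}

On $\M$ we use the smooth symmetric kernel $K(x,y):=a^{-m}\phi(d_\M(x,y)^2/a^2)$, with $a\le r_0/2$, and set
\[
\Lambda_af(x):=\frac1{\tau(x)}\int_\M K(x,y)f(y)\dd y,\qquad \tau(x):=\int_\M K(x,y)\dd y .
\]
By \eqref{eq:normal}, both $\tau$ and $1/\tau$ are at most $1+Ca^2$. If $y=\exp_xv$ with $v\in B_{2a}$, then
\begin{equation}\label{eq:kernel}
K(x,y)=\psi_a(v),\qquad \nabla_xK(x,y)=-\nabla\psi_a(v).
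\end{equation}

\begin{proposition}\label{prop:smooth}
For $0<h\le a\le r_0/2$ and $f\in\Lone(\M)$,
\begin{enumerate}
\item $\|\Lambda_af-f\|_{\Lone(\M)}\le Ca\,\TV_h(f)$;
\item $\sigma_\eta\TV(\Lambda_af)\le\big(1+Ca^2+Ch^2/a^2\big)\TV_h(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Introduce the local energy and the local oscillation
\[
H(x):=\frac1{a^m}\int_{B_\M(x,2a)}D_hf,\qquad \omega(x):=\frac1{a^{2m}}\iint_{B_\M(x,2a)^2}|f(y)-f(y')|\dd y\dd y' .
\]
By Fubini's theorem, $\int_\M H\le C\,\TV_h(f)$.

Fix $x\in\M$. We apply Lemma \ref{lem:flat} to $F:=f\circ\exp_x$, with $r:=h/(1+Ca^2)$ chosen so that $\exp_x$ is $(h/r)$-Lipschitz on $B=B_{2a}$. By \eqref{eq:normal},
\begin{equation}\label{eq:density}
DF(v)\le(1+Ca^2)\,D_hf(\exp_xv),\qquad v\in B .
\end{equation}
Hence $a^{-m}\int_BDF\le CH(x)$, and \eqref{eq:poincare} gives $\omega(x)\le CaH(x)$. Also, the definition of $\Lambda_a$ shows that for every $y\in\M$,
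\begin{equation}\label{eq:average}
|f(y)-\Lambda_af(x)|\le\frac C{a^m}\int_{B_\M(x,a)}|f(y)-f(y')|\dd y' .
\end{equation}

(1) A pair $y,y'$ with $d_\M(y,y')<a$ lies in $B_\M(x,2a)$ for all $x\in B_\M(y,a)$, a set of volume at least $ca^m$. So \eqref{eq:average}, used with $x=y$, gives
\[
\|f-\Lambda_af\|_{\Lone(\M)}\le\frac C{a^m}\iint_{d_\M(y,y')<a}|f(y)-f(y')|\dd y\dd y'\le C\int_\M\omega\le Ca\,\TV_h(f).
\]

(2) By the quotient rule and \eqref{eq:kernel},
\[
\tau(x)\nabla\Lambda_af(x)=-\int_B\nabla\psi_a(v)\,\big(F(v)-\Lambda_af(x)\big)\,J_x(v)\dd v .
\]
By \eqref{eq:normal} and \eqref{eq:average}, replacing $J_x$ by $1$ changes the integral by at most
\[
Ca^{1-m}\int_B|F(v)-\Lambda_af(x)|\dd v\le Ca\,\omega(x)\le Ca^2H(x).
\]
After this replacement the integral equals $\int_BF\,\nabla\psi_a$, because $\int\nabla\psi_a=0$. Now \eqref{eq:flat} and \eqref{eq:density} give the pointwise bound
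\[
\sigma_\eta|\nabla\Lambda_af(x)|\le(1+Ca^2)\int_\M K(x,y)\,D_hf(y)\dd y+C\Big(a^2+\frac{h^2}{a^2}\Big)H(x).
\]
Integrate in $x$, and use $\int_\M K(x,y)\dd x=\tau(y)\le1+Ca^2$.
\end{proof}

\section{Proofs of the Main Results}\label{sec:proofs}

The three subsections below all use the following event.

\begin{lemma}\label{lem:transport}
Assume \eqref{eq:param}. There is an event $\G$ with $\mathbb{P}(\G^c)\le C_0\delta^{-m}\exp(-cn\theta^2\delta^m)$, where $C_0$ depends only on $\M$, on which $\M$ has a Borel partition $U_1,\dots,U_n$ satisfying
\[
d_\M(x,x_i)\le\delta\quad\text{for }x\in U_i,\qquad |n\nu(U_i)-1|\le\theta .
\]
\end{lemma}

\begin{proof}
Partition $\M$ into the Voronoi cells of a maximal $\delta/2$-separated set. Each cell $Q$ has diameter at most $\delta$ and contains a ball of radius $\delta/4$. So $\nu(Q)\ge c\delta^m$, and there are at most $C\delta^{-m}$ cells. Let $\G$ be the event that $|\nu_n(Q)-\nu(Q)|\le\frac\theta2\nu(Q)$ for every cell. Its probability is as stated, by \eqref{eq:bernstein} and a union bound. On $\G$, split each $Q$ into pieces $U_i$ of equal volume, one for each $x_i\in Q$. Then $n\nu(U_i)=\nu(Q)/\nu_n(Q)\in[1-\theta,1+\theta]$.
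\end{proof}

On $\G$ we define $T_n:=x_i$ on $U_i$, so that $\|T_n-\mathrm{Id}\|_{\mathrm{L}^\infty(\M)}\le\delta$. Since \eqref{eq:param} implies $1\le\delta^{-m}\le n/(c'\log2)$, we can fix $c'$ so large that
\begin{equation}\label{eq:count}
C_0\delta^{-m}+6\le n .
\end{equation}

\subsection{Upper Bound}\label{sec:upper}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:constants}]
We show that the bound holds on $\G$, outside an event of probability at most $6\exp(-cn\eps\zeta^2)$. Fix a Cheeger set $E$ with $p:=\nu(E)\le\frac12$, and let
\[
q(x):=\one_E(x)\int_{E^c}w(x,y)\dd y,\qquad N(y):=\sum_{x_i\in E}w(x_i,y).
\]
By \eqref{eq:chord} we have $0\le q\le C\eps^m$. By \eqref{eq:chord} and Lemma \ref{lem:bias} with $h=\eps+C\eps^3$,
\[
\int_\M q\le\tfrac12h^{m+1}\TV_h(\one_E)\le\tfrac12(1+C\eps^2)\,\eps^{m+1}\sigma_\eta\Per(E)=:\mu .
\]

Let $\mathcal{A}$ be the event that
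\begin{equation}\label{eq:firststage}
|\nu_n(E)-p|\le\zeta p,\qquad \sum_{i=1}^nq(x_i)\le(1+\zeta)n\mu,\qquad \sup_\M N\le C_1n\eps^m .
\end{equation}
By \eqref{eq:bernstein}, each of the first two conditions fails with probability at most $2\exp(-cn\eps\zeta^2)$. The third holds on $\G$ for a suitable $C_1$. Indeed, the sets $U_i$ with $w(x_i,y)=1$ are disjoint, lie in $B_\M(y,2\eps)$, and have volume at least $1/(2n)$.

Now condition on which samples fall in $E$, and on the positions of those samples. This determines $N$ and whether $\mathcal{A}$ occurs. The remaining samples are independent and uniform on $E^c$, so
\[
\Cut(E\cap\M_n)=\sum_{x_j\notin E}N(x_j)
\]
is conditionally a sum of independent variables. On $\mathcal{A}$ they lie in $[0,C_1n\eps^m]$, and the conditional mean of the sum is
\[
\frac{n\,\nu_n(E^c)}{1-p}\sum_{i=1}^nq(x_i)\le(1+\zeta)^2n^2\mu .
\]
Thus on $\mathcal{A}$, by \eqref{eq:bernstein}, the cut exceeds $(1+\zeta)^3n^2\mu$ with conditional probability at most $2\exp(-cn\eps\zeta^2)$. When it does not, we use $\Bal_n(E\cap\M_n)\ge(1-\zeta)p$ from \eqref{eq:firststage} to obtain
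\[
\Cn\le\frac{2(1+\zeta)^3\mu}{\eps^{m+1}(1-\zeta)p}=\frac{(1+\zeta)^3}{1-\zeta}(1+C\eps^2)\,\sigma_\eta\CM\le\sigma_\eta\CM+C(\eps^2+\zeta).
\]
Lemma \ref{lem:transport} and \eqref{eq:count} give the probability stated in the theorem.
\end{proof}

\subsection{Lower Bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:constants}]
We show that the bound holds on all of $\G$. Let $E_n^*$ be any Cheeger cut, and put $A:=T_n^{-1}(E_n^*)$ and $h:=\eps-2\delta\ge\eps/2$. If $x\in U_i$, $y\in U_j$ and $d_\M(x,y)\le h$, then $w_{ij}=1$. Therefore
\[
\TV_h(\one_A)\le(1+\theta)^2\Big(\frac\eps h\Big)^{m+1}\GTV_{n,\eps}(\one_{E_n^*}),\qquad \Bal(A)\ge(1-\theta)\Bal_n(E_n^*)>0,
\]
and consequently
\begin{equation}\label{eq:lift}
\TV_h(\one_A)\le(1+C\kappa)\,\Cn\Bal(A).
\end{equation}

Let $f:=\Lambda_a\one_A$ with $a:=h^{2/3}$. This is a smooth function with values in $[0,1]$. By the coarea formula and Fubini's theorem, its level sets $A_t:=\{f>t\}$ satisfy
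\[
\int_0^1\Big(\Per(A_t)+(\CM+1)\,\nu(A_t\Delta A)\Big)\dd t=\TV(f)+(\CM+1)\|f-\one_A\|_{\Lone(\M)} .
\]
By Proposition \ref{prop:smooth} and \eqref{eq:lift}, the right side is at most $(1+C\kappa)\sigma_\eta^{-1}\Cn\Bal(A)$. The integrand obeys the same bound for a set of $t$ of positive measure. By Sard's theorem we may choose such a $t$ for which $\tilde A:=A_t$ has smooth boundary. Since $\Bal(\tilde A)\ge\Bal(A)-\nu(\tilde A\Delta A)$, we have
\[
\Per(\tilde A)+\CM\,\nu(\tilde A\Delta A)\ge\CM\Bal(A)+\Def(\tilde A).
\]
Dividing by $\Bal(A)$, we arrive at
\begin{equation}\label{eq:master}
\CM+\frac{\Def(\tilde A)+\nu(\tilde A\Delta A)}{\Bal(A)}\le(1+C\kappa)\,\frac{\Cn}{\sigma_\eta}.
\end{equation}
The fraction on the left is non-negative, so $\Cn\ge\sigma_\eta\CM/(1+C\kappa)\ge\sigma_\eta\CM-C\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cuts}}

It remains to show that a small deficit forces closeness to a Cheeger set. This amounts to removing the volume constraint from \eqref{eq:CES}.

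\begin{lemma}\label{lem:stability}
Under Assumption \ref{ass:stab} there is $C>0$ such that every $A\subseteq\M$ with smooth boundary and $\Bal(A)>0$ satisfies
\[
\dist(A)^2\le C\,\frac{\Def(A)}{\Bal(A)} .
\]
\end{lemma}

\begin{proof}
Otherwise there are such sets $A_k$ with $\dist(A_k)^2>k\gamma_k$, where $\gamma_k:=\Def(A_k)/\Bal(A_k)$. Taking complements, we may assume $\nu(A_k)\le\frac12$. Since $\gamma_k<1/k$, the sequence is minimizing for \eqref{eq:CM}. After passing to a subsequence, it converges in $\Lone$ to a Cheeger set $E$ of volume $\vartheta\le\frac12$. In the rest of this proof $k$ is large, and constants may depend on $E$ but not on $k$. As $g(\nu(A_k))\le g(\vartheta)+\gamma_k$, Assumption \ref{ass:stab}(1) gives
\[
|\nu(A_k)-\vartheta|\le C\sqrt{\gamma_k}.
\]

Because $\Per(E)>0$, there is a smooth vector field $X$ with $\int_E\mathrm{div}X=2$. Let $\Phi_t$ be its flow, and put
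\[
V_k(t):=\nu(\Phi_t(A_k)),\qquad \varphi_k(t):=\Per(\Phi_t(A_k))-\CM V_k(t).
\]
The volume is the integral over $A_k$ of the Jacobian of $\Phi_t$, and the perimeter is the integral over $\partial A_k$ of its tangential Jacobian. These Jacobians depend smoothly on $t$, the point and the tangent hyperplane, and $\Per(A_k)$ is bounded. Hence $|V_k''|+|\varphi_k''|\le C$ on $[-1,1]$. Moreover $V_k'(0)=\int_{A_k}\mathrm{div}X\to2$, so $V_k'\ge1$ on a fixed interval around $0$. This interval contains a time $t_k$ with
\[
V_k(t_k)=\vartheta,\qquad |t_k|\le|\nu(A_k)-\vartheta|\le C\sqrt{\gamma_k}.
\]

We claim that $V_k(-t_k)\le\frac12$. If $\vartheta<\frac12$, this holds because $V_k(-t_k)\to\vartheta$. If $\vartheta=\frac12$, then $t_k\ge0$, and so $V_k(-t_k)\le V_k(0)\le\frac12$. The claim gives $\varphi_k(-t_k)=\Def(\Phi_{-t_k}(A_k))\ge0$. Therefore $\hat A_k:=\Phi_{t_k}(A_k)$, which has volume $\vartheta$, satisfies
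\[
\Per(\hat A_k)-\Per(E)=\varphi_k(t_k)\le\varphi_k(t_k)+\varphi_k(-t_k)\le2\varphi_k(0)+Ct_k^2\le C\gamma_k .
\]
The set $\hat A_k\Delta A_k$ lies in the region swept by $\partial A_k$ between times $0$ and $t_k$. By the area formula,
\[
\nu(\hat A_k\Delta A_k)\le C|t_k|\,\Per(A_k)\le C\sqrt{\gamma_k}.
\]
In particular $\hat A_k\to E$ in $\Lone$, and \eqref{eq:CES} gives $\alpha(\hat A_k)\le C\sqrt{\gamma_k}$. Every isoperimetric region of volume $\vartheta$ is a Cheeger set, so
\[
\dist(A_k)\le\nu(A_k\Delta\hat A_k)+\alpha(\hat A_k)\le C\sqrt{\gamma_k}.
\]
For large $k$ this contradicts $\dist(A_k)^2>k\gamma_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cuts}]
Apply Section \ref{sec:upper} with $\zeta:=\theta$. Since $\eps\ge\delta^m$, the probability that either $\G$ or the bound $\Cn\le\sigma_\eta\CM+C\kappa$ fails is at most $(C_0\delta^{-m}+6)\exp(-cn\theta^2\delta^m)$. By \eqref{eq:count}, this is at most $n\exp(-cn\theta^2\delta^m)$.

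Suppose that neither fails. Given a Cheeger cut $E_n^*$, take $A$ and $\tilde A$ as in Section \ref{sec:lower}, so that $\one_A=\one_{E_n^*}\circ T_n$. Inserting the bound on $\Cn$ into \eqref{eq:master} gives
\[
\Def(\tilde A)+\nu(\tilde A\Delta A)\le C_2\,\kappa\,\Bal(A)
\]
for a constant $C_2$ depending only on $\M$. If $C_2\kappa>\frac12$, the theorem is trivial, because $\dist(A)\le1$. Otherwise $\Bal(\tilde A)\ge\frac12\Bal(A)>0$, and hence $\Def(\tilde A)/\Bal(\tilde A)\le2C_2\kappa$. Lemma \ref{lem:stability} now yields
\[
\dist(A)\le\nu(A\Delta\tilde A)+\dist(\tilde A)\le C_2\kappa+C\kappa^{1/2}\le C\kappa^{1/2}.
\]
So some Cheeger set $E^*$ satisfies $\nu(A\Delta E^*)\le2C\kappa^{1/2}$, as required.
\end{proof}

\end{document}
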